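# A short proof of the GIT construction of moduli of stable maps, in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldwin proved that the coarse moduli space of stable maps of degree $d$ to $\mathbf P^r$ is a GIT quotient of a subscheme of a Hilbert scheme, over $\mathbb Z[1/d!]$. We give a short proof whose main step is one explicit blow-up, applied twice. The proof needs no restriction on the characteristic, so it gives the theorem over $\mathbb Z$.

## 1. The theorem

Fix $g,n,r,d$ such that there exist stable maps $f:(C,x_1,\dots,x_n)\to\mathbf P^r$ of genus $g$ and degree $d$. For such a map put
$$\mathcal L=\omega_C(x_1+\dots+x_n)\otimes f^*\mathcal O(c).$$
Here $c\ge2$, and $c\ge 3$ if $(g,n,d)=(0,0,1)$. Fix $a\ge5$ and put $e=a(2g-2+n+cd)$. Let $W$ be free of rank $e-g+1$, and let $G=SL(W)$.

Consider the Hilbert scheme over $\mathbb Z$ of $n$-pointed curves of genus $g$ and bidegree $(e,d)$ in $\mathbf P(W)\times\mathbf P^r$. Let $J$ be its locally closed subscheme of graphs of stable maps whose domain is embedded in $\mathbf P(W)$ by the complete linear system of $\mathcal L^a$. Let $\bar J$ be the closure of $J$. Subscripts denote base change. A *linearisation* is an ample $G$-linearised line bundle.

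**Theorem 1.**

**(a)** *Let $k$ be any field and $L$ a linearisation on $\bar J_k$ such that*
$$\emptyset\ne\bar J_k^{ss}(L)\subset J_k. \tag{$*$}$$
*Then $\bar J_k^{s}(L)=\bar J_k^{ss}(L)=J_k$, and $\bar J_k/\!/_LG$ is the coarse moduli scheme $\overline M_{g,n}(\mathbf P^r,d)$ over $k$.*

**(b)** *Let $B\subset\operatorname{Spec}\mathbb Z$ be open, and let $L$ be a linearisation on $\bar J_B$ satisfying $(*)$ for every residue field of $B$. Then the same conclusions hold over $B$.*

**(c)** *If $L$ satisfies the conditions of [BS, Theorem 6.1], then $(*)$ holds for every field. Hence the conclusions hold over every $B$, including $\operatorname{Spec}\mathbb Z$.*

### Previous results

The moduli space was constructed without GIT by Fulton and Pandharipande [FP] over $\mathbb C$, and by Abramovich and Oort [AO] over any base. The GIT construction over $\mathbb C$ is due to Swinarski [Sw1] for $n=0$ and to Baldwin and Swinarski [BS] in general.

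The best previous result is Baldwin's [B, Theorem 2.1]. It is Theorem 1 for fields of characteristic $0$ or $p>d$ and for $B=\operatorname{Spec}\mathbb Z[1/d!]$. I know of no other proof of it. The later direct stability proofs [Sw2, LW] treat pointed curves, not maps.

### What is new

Like Baldwin, we show that the semistable locus is non-empty, open and closed in a connected scheme. The steps are proved differently.

1. **Connectedness.** This is the bulk of [B]. It uses Kleiman–Bertini, properness of the moduli stack, and the limit computation of Kim and Pandharipande [KP]. It then builds a family of embedded curves by an induction with fibre products. We keep the idea of [KP], which is to degenerate to a comb. We scale away from a hyperplane, so that the limit is given by a formula even without transversality. Applying the formula twice replaces Bertini's theorem. We need no stable reduction and construct no embedded family.
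2. **Closedness.** We read this off from the completeness of the GIT quotient, without semistable replacement.
3. **Non-emptiness.** We need this only in characteristic $0$, because it spreads to every prime.

This also answers the question in [B, §2] about characteristic $p\le d$. The restriction there is attributed to non-separatedness of the moduli stack. In fact the stack is always separated [AO, §2.3], although it need not be Deligne–Mumford.

No result proved in [B] is used. The proof occupies §§3–4. The appendix reproves a non-emptiness statement that both [B] and §4 import from [BS].

## 2. Results used

A *prestable map* is a morphism to $\mathbf P^r$ from a connected projective nodal curve with distinct smooth marked points. The following standard facts hold in every characteristic.

**(M1)** The stack of stable maps is $[J/PGL(W)]$; see [AO, §2.2] and [BS, Proposition 3.4]. Every family of stable maps is Zariski-locally pulled back from $J$, by choosing a basis of the direct image of $\mathcal L^a$. The geometric $G$-orbits in $J$ are the isomorphism classes of stable maps, and the stabilisers are finite. A categorical quotient of $J$ whose geometric fibres are orbits is therefore a coarse moduli scheme [N, Proposition 2.13].

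**(M2)** The Isom scheme of two families of stable maps is proper over the base [AO, §2.3].

**(M3)** A family of prestable maps of type $(g,n,d)$ has a stabilisation, compatible with base change. See [BM, §3], and [AO, §2.3] for the reduction to Knudsen's contraction of pointed curves.

**(M4)** Over an algebraically closed field, every pointed nodal curve is smoothable. The moduli stack of smooth curves of given genus and number of markings is connected [DM].

**(G)** Let $X$ be a projective $G$-scheme with a linearisation, over a field or an open subscheme of $\operatorname{Spec}\mathbb Z$. The loci $X^s\subset X^{ss}$ are open, and their formation commutes with passage to geometric fibres. There is a surjective good quotient $\pi:X^{ss}\to X/\!/G$, and $X/\!/G$ is projective over the base. A good quotient is categorical and maps closed invariant sets to closed sets. On the stable locus its geometric fibres are orbits. See [MFK, Chapter 1] and [Se, Proposition 7 and Theorem 4].

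We do not assume that a coarse moduli space of stable maps exists.

Only part (c) needs anything more. For $L$ satisfying the conditions of [BS, Theorem 6.1], we use two results of that paper.

**(P)** $\bar J_k^{ss}(L)\subset J_k$ for every field $k$ [BS, Theorem 5.21].

**(N)** $\bar J_{\mathbb C}^{ss}(L)\neq\emptyset$ [BS, Theorem 6.1].

Baldwin imports (P) in the same form. She imports (N) over every field, in the form of its base case and inductive step [BS, 6.5 and 6.9]. Part (a) links these two steps, so this route to (N) does not need [FP].

## 3. The scheme $J_k$ is connected

In this section $k$ is algebraically closed and all prestable maps have type $(g,n,d)$.

The stabilisation of a prestable map $f$ determines a $G$-orbit in $J_k$. Since $G$ is connected, this orbit lies in one connected component of $J_k$, which we denote by $[f]$. By (M3) and (M1), $[f]$ is locally constant in families. Thus
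$$[f]\text{ is constant in every family of prestable maps over a connected variety.}\tag{1}$$

We define a *comb* as follows. Take an $n$-pointed nodal curve $C$ of genus $g$, called the *handle*, and distinct smooth unmarked points $y_i\in C$. At each $y_i$ attach a *tooth* $\mathbf P^1$ by its point $z=\infty$. Map the handle to $[1:0:\dots:0]$, and map the $i$-th tooth by
$$z\longmapsto[q_i(z):v_i].$$
Here $v_i\in k^r\setminus\{0\}$, and the $q_i$ are monic polynomials of positive degrees that sum to $d$. A comb is a prestable map, and need not be stable.

**Lemma 2.** *Let $f=[s_0:s]$, with $s=(s_1,\dots,s_r)$, be a prestable map with domain $C$. Suppose the zero scheme of $s_0$ is a divisor $\sum m_iy_i$ supported at smooth unmarked points. Then $[f]=[f_0]$ for a comb $f_0$ with handle $C$, teeth at the $y_i$, and $q_i=z^{m_i}$.*

*Proof.* Put $M=d!$ and $h_i=M/m_i$. On $C\times\mathbf A^1$, the map
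$$[s_0:t^Ms]$$
is defined away from the points $(y_i,0)$. Choose a local parameter $u$ at $y_i$, and trivialise $f^*\mathcal O(1)$ near $y_i$ so that $s_0=u^{m_i}$. Then $s(y_i)\ne0$.

Blow up the ideal $(u,t^{h_i})$ at each $(y_i,0)$. In the two charts the map becomes
$$[z^{m_i}:s]\quad\text{where }u=zt^{h_i},\qquad\qquad[1:(z')^{m_i}s]\quad\text{where }t^{h_i}=uz'.$$
So it is a morphism on the blow-up.

The blow-up is flat over $\mathbf A^1$. Its fibre over $0$ is $C$ with a line attached at each $y_i$, at the node $uz'=0$. The markings are untouched, so we have a family of prestable maps. Its fibre at $t=1$ is $f$, and its fibre at $t=0$ is the required comb, with $v_i=s(y_i)$. Now apply (1). ∎

**Proposition 3.** *The scheme $J_k$ is connected.*

*Proof.* Start with any stable map $f=[s_0:s]$. We modify it in four steps. By (1) and Lemma 2, none of them changes $[f]$.

1. Choose a hyperplane that misses the images of the nodes, of the markings, and of one point on each component. Using the connected group $GL_{r+1}$, make it the first coordinate hyperplane. Lemma 2 now replaces $f$ by a comb.
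2. The monic polynomials of a given degree form an affine space. So we may move each $q_i$ to a polynomial with distinct roots.
3. The first coordinate of this comb has $d$ simple zeros, all at smooth unmarked points. Apply Lemma 2 again, with the whole domain of this comb as the new handle. We obtain a comb with $d$ teeth, each mapped by $z\mapsto[z:v_i]$.
4. Move all the $v_i$ to one fixed vector, inside the connected variety $\mathbf A^r\setminus\{0\}$.

The resulting comb is determined by the $(n+d)$-pointed nodal curve consisting of its handle, the markings and the attaching points. Any family of such curves gives a family of combs, by gluing constant teeth along the last $d$ sections. By (M4) and (1), all these combs determine the same component of $J_k$. ∎

## 4. Proof of Theorem 1

**(a)** The equalities can be checked over the algebraic closure, so first let $k$ be algebraically closed. Write $U=\bar J_k^{ss}(L)\subset J_k$, and let $\pi:U\to Q$ be the GIT quotient.

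Let $R\subset U\times J_k$ be the set of pairs that define isomorphic stable maps. It is closed by (M2), and invariant under $G$ acting on the first factor. Invariants commute with flat base change, so
$$\pi\times1:U\times J_k\to Q\times J_k$$
is a good quotient. Hence $(\pi\times1)(R)$ is closed. Since $Q$ is projective, the projection of this set to $J_k$ is closed. By (M1), that projection is $G\cdot U=U$.

Thus $U$ is non-empty, open and closed in $J_k$. Proposition 3 gives $U=J_k$.

The stabilisers are finite, so all orbits in $U$ have the same dimension and are therefore closed in $U$. Hence every semistable point is stable.

Over the original field, (G) now shows that $\bar J_k/\!/_LG$ is a categorical quotient of $J_k$ whose geometric fibres are orbits. By (M1) it is the coarse moduli scheme.

**(b)** By (a), the open subschemes $\bar J_B^{s}(L)$, $\bar J_B^{ss}(L)$ and $J_B$ of $\bar J_B$ have the same points. So they are equal, and (G) and (M1) identify the quotient as before.

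**(c)** The quotient $\bar J/\!/_LG$ is projective over $\mathbb Z$, so its image in $\operatorname{Spec}\mathbb Z$ is closed. By (N) this image contains the generic point, so it is all of $\operatorname{Spec}\mathbb Z$. Since $\bar J^{ss}(L)$ surjects onto the quotient, it meets every fibre. Together with (P), this gives $(*)$ for every field. Now apply (b). ∎

## Appendix. Non-emptiness, directly

The induction for (N) recalled in [B] starts from a smooth unpointed map of genus $g+n$ and degree $d$. No such map exists if $d=1$ and $g+n>0$. So that nothing hinges on this point, we prove non-emptiness directly for all $d$, using neither Gieseker's stability theorem nor the induction. The use of Newton polygons goes back to Mumford [Mu]; compare [Sw2, LW]. By Theorem 1(a), we need test only one convenient curve.

Let $L_{m,\hat m,m'}$ be the linearisation with fibre
$$\det H^0(C,\mathcal O(m,\hat m))\otimes\bigotimes_i\mathcal O(m',1)|_{x_i}.$$
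Put
$$\tau=\frac a{2a-1},\qquad\gamma=\tau-\frac12=\frac{\tau}{2a}=\frac1{4a-2}.$$

**Proposition A.** *Let $k$ be algebraically closed, and let $\sigma,\theta$ be positive rationals with*
$$\varepsilon:=\gamma-d|\sigma-c\tau|-n|\theta-\tau|>0.$$
*Then some point of $J_k$ is stable for $L_{m,\sigma m,\theta m^2}$ for all sufficiently large and divisible $m$.*

The range of linearisations in [BS] is a convex hull of bundles of this form, in which $m$ may be increased with $\sigma,\theta$ fixed. The semistable locus is constant on that range by variation of GIT [BS, §§1–2]. So Proposition A gives (N).

*Proof.* Take a degree $d$ map from $\mathbf P^1$ with $n$ markings, attach $g$ contracted smooth elliptic tails, and stabilise. The dual graph of the resulting curve $C$ is a tree. Each component is either smooth rational, or contracted elliptic with one special point (a node or a marking).

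Let a component $Y$ have genus $g_Y$, bidegree $(e_Y,d_Y)$ and $n_Y$ special points. Then $e_Y=a(2g_Y-2+n_Y+cd_Y)$, which equals $a$ if $Y$ is elliptic. The degree formulas give
$$e_Y+\tau(cd_Y+n_Y)=2\tau(e_Y+1-g_Y),\qquad e+\tau(cd+n)=2\tau\dim W.\tag{2}$$

Diagonalise a non-trivial one-parameter subgroup $\lambda$ of $G$ in a basis $X_i$ of $W=H^0(C,\mathcal L^a)$. Shift its weights to integers $\rho_i$ with minimum $0$. Let $S$, $\bar\rho$ and $\rho_{\max}$ be their sum, mean and maximum. Put
$$\rho(x)=\min\{\rho_i:X_i(x)\ne0\},\qquad\rho_Y=\min\{\rho_i:X_i|_Y\ne0\},\qquad\rho^*=\max_{x\in C}\rho(x).$$

Below, $p$ runs over the disjoint union of the components. For $p\in Y$ and integers $j\ge0$, put
$$w_j(p)=\min\{\rho_i:\operatorname{ord}_p(X_i|_Y)\le j\}-\rho_Y.$$
This sequence decreases to $0$, and is identically $0$ for all but finitely many $p$. Let $\psi_p$ be its lower convex envelope on $[0,\infty)$. Then $\psi_p(0)=w_0(p)=\rho(p)-\rho_Y$, and the area under $\psi_p$ is
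$$F_p=\tfrac12\psi_p(0)+\sum_{j\ge1}\psi_p(j).$$
We first prove
$$\Phi:=\sum_Y\rho_Y(e_Y+c\tau d_Y)+\sum_pF_p+\tau\sum_i\rho(x_i)\ \le\ 2\tau S-\gamma\rho_{\max}.\tag{3}$$

**Step 1: a lower bound for $S$.** For integers $s\ge0$ let $W_s=\langle X_i:\rho_i\le s\rangle$, so that $S=\sum_s\operatorname{codim}W_s$. For $s<\rho_Y$ put $T_{Y,s}=0$. For $s\ge\rho_Y$ put
$$T_{Y,s}=H^0\big(Y,\mathcal L^a|_Y(-D_{Y,s})\big),$$
where $D_{Y,s}$ is the base divisor of $W_s|_Y$.

The space $W_s$ lies in $\bigoplus_YT_{Y,s}$ and satisfies a matching condition at each node $q$ with $\rho(q)\le s$. These conditions are independent. Indeed, the nodes in a linear relation would form a forest, and restricting the relation to a leaf component gives a contradiction. Hence
$$\operatorname{codim}W_s\ge\sum_Y\operatorname{codim}T_{Y,s}-\#\{q:\rho(q)>s\}.$$
For $\rho^*\le s<\rho_{\max}$, the right side is $0$ and the left side is at least $1$.

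The bundle $\mathcal L^a|_Y(-D_{Y,s})$ is globally generated. So it has $h^1=0$, unless $Y$ is elliptic and $\deg D_{Y,s}=a$, when $h^1=1$. Let $b_Y$ be the number of such exceptional $s\ge\rho_Y$. The multiplicity of $p$ in $D_{Y,s}$ is $\#\{j:w_j(p)>s-\rho_Y\}$. Summing over $s$ and using Riemann–Roch gives
$$S\ge\sum_Y\Big(\rho_Y(e_Y+1-g_Y)+\sum_{p\in Y}\sum_jw_j(p)-b_Y\Big)-\sum_q\rho(q)+\rho_{\max}-\rho^*.$$

Multiply by $2\tau$ and subtract $\Phi$. Each node is a special point of two components, and the terms in $\rho_Y$ cancel by (2). We obtain
$$2\tau S-\Phi\ge2\tau(\rho_{\max}-\rho^*)+\gamma\sum_pw_0(p)+\tau\sum_Y\Big(\sum_{p\in Y}E_p-2b_Y\Big),\tag{4}$$
where
$$E_p=2\sum_{j\ge0}\big(w_j(p)-\psi_p(j)\big)+\frac1a\sum_{j\ge1}\psi_p(j)+\chi_p\psi_p(0)\ \ge0.$$
Here $\chi_p=0$ if $p$ is special, and $\chi_p=1$ otherwise.

**Step 2: $\sum_{p\in Y}E_p\ge2b_Y$.** We may assume $b_Y>0$. The first $b_Y$ divisors $D_{Y,s}$ are then equal to one divisor $\sum\nu_p\,p$ of degree $a$.

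Suppose $\nu=\nu_p>0$. Then $w_{\nu-1}(p)\ge b_Y$ and $\psi_p(\nu)=0$. Convexity gives $\psi_p(j)\ge(\nu-j)\psi_p(\nu-1)$ for integers $0\le j<\nu$. Keeping only the term $j=\nu-1$ of the first sum in $E_p$, we get
$$E_p\ge b_Y\min\Big\{2,\ \frac{\nu(\nu-1)}{2a}+\chi_p\nu\Big\}.$$

Let the special point of $Y$ have multiplicity $a-i$. The other points contribute at least $b_Y\min\{2,i\}$. Since $a\ge5$, the special point contributes at least $2b_Y$ if $i=0$, and at least $b_Y$ if $i=1$. This proves Step 2.

Now walk along the tree from a component with $\rho_Y=0$ to a point where $\rho(x)=\rho^*$. Leaving a component at $p$ raises $\rho_Y$ by at most $w_0(p)$. Hence $\sum_pw_0(p)\ge\rho^*$, and (4) gives (3).

**Step 3: the Hilbert weight.** Let $h(m)$ be the least total weight of a monomial basis of $H_m=H^0(C,\mathcal O(m,\sigma m))$. It is the colength in $H_m[t]$ of the $k[t]$-module $R_m$ spanned by the monomials, each multiplied by $t$ raised to its weight.

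On $\bigsqcup_YY\times\mathbf A^1$, let $\mathcal I$ be the ideal generated locally by the $t^{\rho_i}X_i$. Let $R'_m\subset H_m[t]$ consist of the sections whose pull-back lies in $\mathcal I^m$.

We claim that $\dim R'_m/R_m=O(m)$, as in [Mu, §2]. The sections $t^{\rho_i}X_i$ and the map $f$ define a proper birational morphism $\beta$ from the blow-up of $\mathcal I$ onto a surface $\Sigma\subset\mathbf P(W)\times\mathbf P^r\times\mathbf A^1$. For large $m$ we have $R_m=H^0(\Sigma,\mathcal O(m,\sigma m))$. So $R'_m/R_m$ embeds in $H^0(\mathcal T(m,\sigma m))$, where $\mathcal T$ is the $t$-power torsion of $\beta_*\mathcal O/\mathcal O_\Sigma$. This coherent sheaf is supported on a projective curve, which proves the claim.

If $u$ is a local parameter at $p\in Y$, then near $(p,0)$
$$\mathcal I=t^{\rho_Y}\cdot\big(u^jt^{w_j(p)}:j\ge0\big).$$
The $m$-th power of the monomial ideal on the right has colength $m^2F_p+O(m)$. Therefore
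$$h(m)\le m^2\Big(\sum_Y\rho_Y(e_Y+\sigma d_Y)+\sum_pF_p\Big)+O(m).\tag{5}$$

**Step 4: the numerical criterion.** By [MFK, Theorem 2.1], it suffices to show that
$$\mu_m(\lambda)=h(m)+\theta m^2\sum_i\rho(x_i)-\bar\rho\,\big(m\dim H_m+n\theta m^2\big)$$
is negative for all $\lambda$, once $m$ is large and divisible.

The limit curves under all $\lambda$ lie in one Hilbert scheme. So beyond a bound independent of $\lambda$, their higher cohomology vanishes and $\mu_m(\lambda)$ is a polynomial in $m$ of degree at most $2$ (see [Mu, §2]). By (5), (2) and (3), its coefficient of $m^2$ is at most
$$\Phi-2\tau S+(\sigma-c\tau)\sum_Yd_Y(\rho_Y-\bar\rho)+(\theta-\tau)\sum_i\big(\rho(x_i)-\bar\rho\big)\ \le\ -\varepsilon\rho_{\max}.$$

For each fixed $m$, the ratio $|\mu_m(\lambda)|/\rho_{\max}$ is bounded independently of $\lambda$. Interpolating at three values of $m$ bounds the other two coefficients in the same way. Thus
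$$\mu_m(\lambda)\le(-\varepsilon m^2+Km)\rho_{\max}$$
with $K$ independent of $\lambda$. This is negative for $m>K/\varepsilon$. ∎

## References

[AO] D. Abramovich and F. Oort, *Stable maps and Hurwitz schemes in mixed characteristics*, Contemp. Math. 276 (2001), 89–100. arXiv:math/9808074.

[B] E. Baldwin, *A GIT construction of moduli spaces of stable maps in positive characteristic*, J. London Math. Soc. (2) 78 (2008), 107–124. arXiv:0707.2050.

[BS] E. Baldwin and D. Swinarski, *A geometric invariant theory construction of moduli spaces of stable maps*, Int. Math. Res. Papers (2008), rpn004. arXiv:0706.1381.

[BM] K. Behrend and Yu. Manin, *Stacks of stable maps and Gromov–Witten invariants*, Duke Math. J. 85 (1996), 1–60.

[DM] P. Deligne and D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS 36 (1969), 75–109.

[FP] W. Fulton and R. Pandharipande, *Notes on stable maps and quantum cohomology*, Proc. Sympos. Pure Math. 62, Part 2 (1997), 45–96.

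[KP] B. Kim and R. Pandharipande, *The connectedness of the moduli space of maps to homogeneous spaces*, in Symplectic Geometry and Mirror Symmetry, World Scientific, 2001. arXiv:math/0003168.

[LW] J. Li and X. Wang, *Hilbert–Mumford criterion for nodal curves*, Compos. Math. 151 (2015). arXiv:1108.1727.

[Mu] D. Mumford, *Stability of projective varieties*, Enseign. Math. 23 (1977), 39–110.

[MFK] D. Mumford, J. Fogarty and F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.

[N] P. Newstead, *Introduction to Moduli Problems and Orbit Spaces*, Tata Institute, 1978.

[Se] C. S. Seshadri, *Geometric reductivity over arbitrary base*, Adv. Math. 26 (1977), 225–274.

[Sw1] D. Swinarski, *Geometric invariant theory and moduli spaces of maps*, arXiv:math/0402004.

[Sw2] D. Swinarski, *GIT stability of weighted pointed curves*, arXiv:0801.1288.
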